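# Quantum Abelian duality on complex spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the compact Abelian gauge field, in every degree and every dimension, as a quantum field theory on the Kontsevich–Segal category of cobordisms with allowable complex metrics. Germs of closed hypersurfaces are assigned nuclear Fréchet spaces. Cobordisms are assigned nuclear operators, which depend holomorphically on the metric when the boundary germs are kept fixed. The sewing law holds exactly, with all electric and magnetic flux sectors and their torsion, and it reproduces the ζ-regularized partition function of closed manifolds. The theory is unitary, and Abelian duality is an isomorphism of field theories. On hypersurfaces with a product collar we recover the Hilbert space of the ultra-static Lorentzian theory, and every state prepared by a cobordism is Hadamard.

## 1 Introduction

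Abelian duality identifies two gauge theories in dimension $m$: the one with curvature of degree $k$ and coupling $r$, and the one with degree $m-k$ and coupling $1/r$. It has two descriptions. In Lorentzian signature, Freed, Moore and Segal described the Hilbert space by differential cohomology [FMS], and the duality was turned into a natural isomorphism of locally covariant theories in [BBSS1]. Benini, Capoferri and Dappiaggi then built Hadamard states in whose GNS representations it is implemented unitarily [BCD]. In Riemannian signature the duality is an identity between partition functions of closed manifolds [Wi1, DMW]. The first description has no partition function and no change of topology, while the second has no states.

A field theory in the sense of Segal [Se] contains both kinds of data. Kontsevich and Segal [KS] proposed that a quantum field theory is a holomorphic functor on cobordisms with complex metrics. Riemannian metrics lie inside their domain and Lorentzian metrics on its boundary; see also [LS, Wi2]. The domain is *defined* by requiring that the actions of Abelian gauge fields of all degrees have positive real part. Whether these gauge fields give such a functor is therefore the basic test of the proposal.

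Sewing laws are known for Riemannian metrics in several cases: in two dimensions, including the compact boson [Pi, GKRV, GKR], and for the massive scalar field [Ka]. Linear Abelian Yang–Mills theory on Riemannian manifolds with boundary is quantized in [DO]. The theories on complex cobordisms in [We] depend on the metric only through the volume. To our knowledge, no theory with propagating degrees of freedom has been constructed on the Kontsevich–Segal category for $m\ge3$.

In this paper we construct the Abelian gauge theories on this category for all $m\ge2$, $1\le k\le m-1$ and $r>0$. There is no restriction on the topology or on the germ of the metric along the boundary. We prove that they are unitary and that Abelian duality is an isomorphism between them (Theorem 5.7). One requirement of [KS] is obtained only in a weaker form. We prove holomorphy in the metric for fixed boundary germs, but we do not prove that the state spaces form a locally trivial bundle over the space of germs.

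There are two main obstacles. First, the vacua on the two sides of a general hypersurface belong to inequivalent Fock representations, and their product is a complex Gaussian which is not a measure. We show that the wave function of every cobordism is a superposition, with finite total variation, of products of Gaussians multiplied by characters. This idea comes from the Fresnel integrals of [AH], and it gives nuclearity and the tensor product axiom at once. Second, the regularized determinants, zero modes and torsion of all the ghosts must combine into the single Gaussian integral produced by sewing. We prove this by comparing two ways of gluing the same pieces and passing through massive fields. The use of a large mass follows [Fo, BFK].

Section 2 fixes the axioms and collects facts on Gaussian integrals and differential cohomology. Section 3 introduces the wave functions and sews them up to a constant. Section 4 identifies that constant with a ratio of partition functions. Section 5 builds the theory, proves duality and unitarity, and ends with the example of product collars, where the Hadamard states of [BCD] appear.

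## 2 Preliminaries

Manifolds are smooth, compact and oriented, but need not be connected. We write $\mathbb T=\mathbb R/\mathbb Z$. A tilde refers to the theory of degree $m-k$ and coupling $1/r$.

### 2.1 Complex metrics and field theories

A complex metric $g$ is *allowable* if, for a suitable choice of $\sqrt{\det g}$, the form $\alpha\mapsto\alpha\wedge*\alpha$ has positive definite real part on real $j$-covectors for every $j$. Equivalently [KS, Thm. 2.2], at each point $g=\sum\lambda_iy_i^2$ in a real coframe, with $\sum|\arg\lambda_i|<\pi$. Scaling the arguments to zero retracts the allowable metrics naturally onto the Riemannian ones. On forms of any degree we set
$$Q(\alpha,\beta)=r^2\int\alpha\wedge*\beta .$$
The action of a field with curvature $F$ is $\pi Q(F,F)$.

An *object* is a closed $(m-1)$-manifold $\Sigma$ with the germ along $\Sigma\times\{0\}$ of an allowable metric on $\Sigma\times\mathbb R$. Reversing the orientation of $\Sigma$ and the coordinate on $\mathbb R$ gives the object $\Sigma^*$.

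A *piece* is an $m$-manifold $M$ with an allowable metric, together with an identification of the germ along $\partial M$ with an object, $M$ lying on the negative side. Isomorphic pieces are identified. A *cobordism* $\Sigma_0\to\Sigma_1$ is a piece with boundary $\Sigma_0^*\sqcup\Sigma_1$. If $\partial M=\Sigma^*\sqcup\Sigma\sqcup Y$, gluing gives a piece $M_\Sigma$ with boundary $Y$.

An object is *time-symmetric* if the reflection of $\mathbb R$ maps $g$ to $\bar g$. If $M:\Sigma_0\to\Sigma_1$ has time-symmetric ends, conjugating the metric and reversing the orientation gives $M^\dagger:\Sigma_1\to\Sigma_0$.

**Definition 2.1.** A *field theory* assigns a nuclear Fréchet space $E_\Sigma$ to each object and a nuclear operator $\mathcal Z_M:E_{\Sigma_0}\to E_{\Sigma_1}$ to each cobordism, with the following properties.

* **(F1)** Composition goes to composition, and disjoint unions go to completed tensor products, with $E_\emptyset=\mathbb C$. For $M:\Sigma\to\Sigma$ one has $\operatorname{tr}\mathcal Z_M=\mathcal Z_{M_\Sigma}$.
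* **(F2)** If $M$ is diffeomorphic to a cylinder, then $\mathcal Z_M$ is injective and has dense range.
* **(F3)** $\mathcal Z_M$ is holomorphic, for the topology of bounded convergence, in every holomorphic family of metrics on $M$ which is constant near $\partial M$.

The theory is *unitary* if, on time-symmetric objects, the $\mathcal Z_M$ are induced by trace class operators between Hilbert spaces $\mathscr H_\Sigma$, mapped continuously and densely into $E_\Sigma$, with $\mathcal Z_{M^\dagger}=\mathcal Z_M^*$.

Condition (F2) implies the continuity requirement of [KS, Sect. 3].

**Remark 2.2.** Fix a manifold with parametrized collars, and consider the allowable metrics which agree on collars labelled by the same object. They form an open set in a complex vector space. This set is connected, by the retraction above, and its Riemannian points form an open set in a real form of that space. An identity between holomorphic functions of the metric therefore only has to be checked for Riemannian metrics.

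### 2.2 Gaussian integrals

Let $\mathfrak h$ be a real separable Hilbert space. A *form* is a bounded complex symmetric bilinear form $q$, and we write $q(x)=q(x,x)$. It is *accretive* if $\operatorname{Re}q(x)\ge c\|x\|^2$ with $c>0$. The inverse form $q^{-1}$ on $\mathfrak h'$ is then accretive too.

An operator or form is *negligible* if its singular values decay faster than any power. Negligible operators form an ideal inside the trace class, and roots of positive negligible operators are negligible. By Weyl's law, an operator is negligible if for every $s$ it factors through the inclusion of $C^s$ differential forms on a compact set into $L^2$.

**Lemma 2.3.** *Let $\varphi$ be a complex polynomial of degree two on $\mathfrak h$ with accretive quadratic part $q$. Let $B\subset\mathfrak h$ be a closed subspace.*

*(a) $\varphi$ has a unique stationary point on $x+B\otimes\mathbb C$, and its value there satisfies*
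$$\operatorname{Re}\operatorname{stat}_{x+B}\varphi\ \ge\ \inf_{x+B}\operatorname{Re}\varphi .$$
*In particular $q$ induces an accretive form on $\mathfrak h/B$. If $\dim B<\infty$, then $\int_{x+B}e^{-\pi\varphi}=e^{-\pi\operatorname{stat}_{x+B}\varphi}\int_Be^{-\pi q}$.*

*(b) If the closed subspaces $B_n$ increase and have dense union in $B$, then $\operatorname{stat}_{x+B_n}\varphi\to\operatorname{stat}_{x+B}\varphi$. If moreover $\dim B_n<\infty$, and $q'$ is accretive with $q-q'$ of trace class, then*
$$\int_{B_n}e^{-\pi q}\Big/\int_{B_n}e^{-\pi q'}\longrightarrow\det{}_B(q/q')^{-1/2}\neq0 .$$
*The logarithms are bounded by $C\|q-q'\|_1$, where $C$ depends only on the accretivity constants.*

*(c) Let $\Gamma\supset B$ be a closed subgroup such that $\Gamma/B$ is a lattice of finite rank, and put*
$$\vartheta_q(x+\Gamma)=\sum_{y\in\Gamma/B}\exp\big(-\pi\operatorname{stat}_{x+y+B}q\big).$$
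*Let $\Gamma^\perp\subset\mathfrak h'$ consist of the functionals which are integral on $\Gamma$. Then for $\xi\in\mathfrak h'$*
$$\sum_{y\in\Gamma/B}\exp\big(-\pi\operatorname{stat}_{y+B}(q+2i\xi)\big)=\vartheta_{q^{-1}}(\xi+\Gamma^\perp)\int_{\mathbb R\Gamma/B}e^{-\pi q},$$
*where the lattice $\Gamma/B$ has covolume one.*

*Proof.* (a) Existence and uniqueness follow from the Lax–Milgram lemma. If $x_0+iy$ is the stationary point, then $\varphi(x_0+iy)=\varphi(x_0)+q(y)$, which gives the inequality.

(b) The inverses of the restrictions to $B_n$ of an accretive form are uniformly bounded and converge strongly. This gives the first claim. With $q_s=sq+(1-s)q'$, the logarithm of the quotient is
$$-\tfrac12\int_0^1\operatorname{tr}\big((q_s|_{B_n})^{-1}(q-q')|_{B_n}\big)\,ds,$$
which gives the rest.

(c) Decompose $\mathfrak h\otimes\mathbb C$ orthogonally for $q$ into $B$, a finite-dimensional complement of $B$ in $\mathbb R\Gamma$, and a remainder. The component of $\xi$ along $B$ contributes the same Gaussian factor to both sides, and the remainder contributes to neither. On the finite-dimensional part the claim is Poisson's formula. ∎

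**Lemma 2.4.** *Let $\mathfrak h=\mathfrak h_1\oplus\dots\oplus\mathfrak h_N$. Let $q$ and $q_0$ be accretive, with $q_0$ block diagonal and $q-q_0$ negligible. Then there are a block diagonal accretive form $\Lambda$, with $\Lambda-q_0$ negligible, and a finite complex measure $\nu$ on $\mathfrak h'$ such that*
$$e^{-\pi q(x)}=e^{-\pi\Lambda(x)}\int e^{2\pi i\xi(x)}\,d\nu(\xi).$$

*Proof.* First let $S\ge0$ be real and negligible, and let $L$ be a negligible form with $1+L$ accretive. Let $\mu$ be white noise with formal density $e^{-\pi\|\xi\|^2}$. Then
$$e^{-\pi(1+L)(Sx)}=\det(1+L)^{-1/2}\int e^{2\pi i\langle x,S\xi\rangle}\,e^{-\pi((1+L)^{-1}-1)(\xi)}\,d\mu(\xi).\tag{2.1}$$
The last factor is integrable, and $S\xi\in\mathfrak h$ almost surely. So (2.1) is the Fourier transform of a finite measure.

Now use $\operatorname{Re}q_0$ as scalar product, and write $K=q-q_0=K_1+iK_2$. Then $1+K_1\ge c$ for some $0<c<1$. Let $T^8$ be the block diagonal part of $K_1^2+K_2^2$ plus an injective, positive, block diagonal negligible operator. Then $K_i^2\le NT^8$, so $|K_i|^{1/2}\le N^{1/4}T^2$ by operator monotonicity. Hence $|K_i|^{1/4}T^{-1}$ is bounded, and $K=TL_0T$ with $L_0$ negligible.

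For a spectral projection $p$ of $T$ of finite rank put $S=(1-c/2)^{1/2}p+T(1-p)$. As $p\uparrow1$, the operators $TS^{-1}$ converge strongly to $(1-c/2)^{-1/2}T$. Since $L_0$ is compact, $L=S^{-1}KS^{-1}$ converges in norm to $(1-c/2)^{-1}K$. The real part of this limit is at least $-(1-c)/(1-c/2)>-1$. So for large $p$ both $1+L$ and $\Lambda=q_0-S^2$ are accretive. Finally $q-\Lambda=S(1+L)S$, and (2.1) applies. ∎

### 2.3 Configurations

Let $W^j(M)$ be the real $j$-forms $A$ with $A,dA\in L^2$. For a closed hypersurface $\Sigma$ let $W^j(\Sigma)$ be the $j$-forms $a$ with $a,da\in H^{-1/2}$. Pull-back to $\Sigma$ is a bounded surjection $W^j(M)\to W^j(\Sigma)$, whose kernel we denote by $W^j(M,\Sigma)$. Two forms glue along $\Sigma$ exactly when their pull-backs agree. In each of these complexes $d$ has closed range, and the cohomology is the usual real cohomology [Pa, BL]. We write $Z^j$ for the closed elements, $Z^j_{\mathbb Z}$ for those with integral class, and $B^j=dW^{j-1}$.

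The configuration group $\mathcal A(M)$ is the differential cohomology group $\hat H^k(M;\mathbb Z)$, enlarged by allowing potentials in $W^{k-1}(M)$. The group $\mathcal A(\Sigma)$ is defined likewise. Curvature and characteristic class give exact sequences
$$0\to H^{k-1}(\,\cdot\,;\mathbb T)\to\mathcal A\xrightarrow{\ \operatorname{curv}\ }Z^k_{\mathbb Z}\to0,\qquad 0\to W^{k-1}/Z^{k-1}_{\mathbb Z}\to\mathcal A\xrightarrow{\ \operatorname{char}\ }H^k(\,\cdot\,;\mathbb Z)\to0 .$$
We use the following standard facts [BB, BBSS2], which extend to our completions by continuity.

* An element of $\mathcal A(\partial M)$ extends to $M$ if and only if its characteristic class does. The curvatures of its extensions then form a coset of $Z^k_{\mathbb Z}(M,\partial M)$.
* $\mathcal A(\Sigma)$ is the product of a finitely generated group, a torus and the Hilbert space $B^k(\Sigma)$. Its continuous characters are $a\mapsto e^{2\pi i(a\cdot\tilde a)[\Sigma]}$ with $\tilde a\in\tilde{\mathcal A}(\Sigma)$.
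* For $h\in\mathcal A(M)$ and $\tilde h\in\tilde{\mathcal A}(M)$ one has $(h\cdot\tilde h)[\partial M]=\int_M\operatorname{curv}h\wedge\operatorname{curv}\tilde h$ modulo $\mathbb Z$.

The group $\mathfrak C(\Sigma)=\mathcal A(\Sigma)\times\tilde{\mathcal A}(\Sigma)$ is the finite energy version of the group of observables of [BBSS1, BCD]. It acts projectively on functions on $\mathcal A(\Sigma)$ by
$$(U(a_0,\tilde a_0)\psi)(a)=e^{2\pi i(a\cdot\tilde a_0)[\Sigma]}\,\psi(a-a_0).$$

Choose an auxiliary Riemannian metric on each connected $\Sigma$, the same for $\Sigma$ and $\Sigma^*$. Let $W^j_n(\Sigma)$ be the span of the eigenforms of its Laplacian with eigenvalue at most $n$. A subscript $n$ always denotes intersection with this finite-dimensional subcomplex. The elements of $\mathcal A(\Sigma)$ with curvature in $W_n^k$ form a Lie group $\mathcal A_n(\Sigma)$, which is Pontryagin dual to $\tilde{\mathcal A}_n(\Sigma)$.

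We fix the measures as follows. The Lie algebra of a compact Abelian Lie group, such as $H^j(\Sigma;\mathbb T)$, carries the density induced by Haar measure of total mass one. These densities are multiplicative in exact sequences of compact groups. On each $B^j_n(\Sigma)$ we fix an arbitrary density. A space filtered by spaces of these two types gets the product density. In particular this fixes a Haar measure on $\mathcal A_n(\Sigma)$.

## 3 Wave functions and sewing

### 3.1 The wave function of a piece

Let $M$ be a piece with boundary $Y$. For $a\in\mathcal A(Y)$ we define
$$\Psi_M(a)=\vartheta_Q\big(\operatorname{curv}h+Z^k_{\mathbb Z}(M,Y)\big)\tag{3.1}$$
if $a$ has an extension $h\in\mathcal A(M)$, and $\Psi_M(a)=0$ otherwise. This is the sum of $e^{-\text{action}}$ over the complex classical solutions with boundary value $a$. For closed $M$ it is the sum over the harmonic forms with integral periods.

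We first isolate the part of $\Psi_M$ which depends only on the germ at the boundary. Let $C$ be a collar on the negative side of an object $\Sigma$. For $f\in B^k(\Sigma)$ let $F$ be the stationary point of $Q$ among the elements of $B^k(C)\otimes\mathbb C$ which pull back to $f$. It is closed and coclosed in the interior. Let $A$ be its primitive of least norm for some Riemannian metric. By elliptic regularity, every derivative of $A$ is bounded by a multiple of $\|f\|$ on compact subsets of the interior. Choose a function $\chi$ equal to $1$ near $\Sigma$ and to $0$ near the other end, and put $ef=d(\chi A)$. We do this separately for each component of $\Sigma$.

**Lemma 3.1.** *Pull back the form induced by $Q$ on $Z^k(M)/B^k(M,Y)$ along any bounded right inverse, defined on $B^k(Y)$, of the restriction to $Y$. The result differs from $Q(e\,\cdot,e\,\cdot)$ by a negligible form.*

*Proof.* The kernel of the restriction is $H^k(M,Y;\mathbb R)$. So two right inverses differ by an operator of finite rank, and we may use $e$. The form in question is then $Q(ef)-Q^{-1}(\sigma f)$, where $\sigma f$ is the functional $Q(ef,\cdot)$ on $B^k(M,Y)$ and $Q$ is inverted on that space. For $\alpha\in W^{k-1}(M,Y)$ we have
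$$Q(ef,d\alpha)=\pm r^2\int d{*}d(\chi A)\wedge\alpha .$$
The form $d{*}d(\chi A)$ is supported in $\operatorname{supp}d\chi$, and all its derivatives are bounded by multiples of $\|f\|$. Hence $\sigma$ is negligible. ∎

For connected $\Sigma$ let $\mathcal S(\Sigma)$ be the set of accretive forms on $Z^k(\Sigma)$ whose restriction to $B^k(\Sigma)$ differs from $Q(e\,\cdot,e\,\cdot)$ by a negligible form. By Lemma 3.1 this set is non-empty and depends only on the germ. For disconnected $\Sigma$ it consists of the direct sums of such forms.

We fix a reference form $\Lambda_\Sigma\in\mathcal S(\Sigma)$ for each connected object. In a holomorphic family of germs it can be taken holomorphic, by using the stationary value on a fixed collar. The estimates in Lemma 3.1 are locally uniform in the metric. So, by Lemma 2.3(b) and Vitali's theorem, the Gaussian limits below are holomorphic in such families.

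### 3.2 Test states

For $\Lambda\in\mathcal S(\Sigma)$ put $G_\Lambda(a)=e^{-\pi\Lambda(\operatorname{curv}a)}$. The space $\mathcal D_\Sigma$ of *test states* is the linear span of the functions
$$\int_{\mathfrak C(\Sigma)}U(\gamma)G_\Lambda\;d\nu(\gamma),\tag{3.2}$$
where $\Lambda\in\mathcal S(\Sigma)$ and $\nu$ is a finite complex Borel measure. Each $U(\gamma)G_\Lambda$ is a product over the components of $\Sigma$.

A *theta function* on $\mathcal A(\Sigma)$ is a function
$$a\longmapsto 1_{\mathcal A'}(a)\sum_{v\in\theta(a)}e^{-\pi q(v,\operatorname{curv}a)} .$$
Here $\mathcal A'$ is an open subgroup, and $\theta$ is a continuous homomorphism from $\mathcal A(\Sigma)$ to a torus $V_0/L$. The form $q$ on $V_0\oplus Z^k(\Sigma)$ is accretive, and on $B^k(\Sigma)$ it differs from $\Lambda_\Sigma$ by a negligible form.

**Lemma 3.2.** *Every theta function has the form (3.2). For every piece $M$, the function $\Psi_M$ is a theta function on $\mathcal A(\partial M)$.*

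*Proof.* Apply Lemma 2.4, taking as blocks $V_0$ and the spaces $Z^k$ of the components of $\Sigma$. The sum over $v$ becomes a superposition of the functions
$$G_\Lambda(a)\,e^{2\pi i\eta(\operatorname{curv}a)}\sum_{v\in\theta(a)}e^{-\pi\Lambda_0(v)+2\pi i\xi(v)} .$$
By Poisson's formula the last sum is a Fourier series in $\theta(a)$, whose coefficients have $\ell^1$ norm bounded uniformly in $\xi$. The function $1_{\mathcal A'}$ is the Fourier transform of Haar measure on the compact annihilator of $\mathcal A'$. This proves the first claim.

For $\Psi_M$ let $\mathcal A'$ be the subgroup of extendible elements. Let $V_0=H^k(M,Y;\mathbb R)$, with its integral lattice $L$. Choose a bounded projection of $Z^k(M)/B^k(M,Y)$ onto $V_0$. It identifies this space with the sum of $V_0$ and a subspace of finite codimension in $Z^k(Y)$. Extend the form induced by $Q$ to an accretive form $q$ on $V_0\oplus Z^k(Y)$. The projection of $\operatorname{curv}h$ defines $\theta$ on $\mathcal A'$, and $\theta$ extends to $\mathcal A(Y)$ because tori are divisible. Lemma 3.1 gives the condition on $q$. ∎

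We pair $\mathcal D_{\Sigma^*}$ with $\mathcal D_\Sigma$ by
$$\langle\psi',\psi\rangle=\lim_{n\to\infty}c_n\int_{\mathcal A_n(\Sigma)}\psi'\psi,\qquad c_n^{-1}=\int_{B^k_n(\Sigma)}e^{-\pi(\Lambda_\Sigma+\Lambda_{\Sigma^*})}.\tag{3.3}$$

**Lemma 3.3.** *For $\psi=U(\gamma)G_\Lambda$ and $\psi'=U(\gamma')G_{\Lambda'}$ the sequence in (3.3) converges. It is bounded uniformly in $n$, $\gamma$ and $\gamma'$.*

*Proof.* Integrate first over $H^{k-1}(\Sigma;\mathbb T)$. The result is zero unless the product of the two characters is trivial on this subgroup. In that case the product equals $e^{2\pi i\eta(\operatorname{curv}a)}$ with $\eta$ real and linear. By Lemma 2.3(a) we are left with
$$\Big(c_n\int_{B_n^k}e^{-\pi(\Lambda+\Lambda')}\Big)\sum_x\exp\big(-\pi\operatorname{stat}_{x+B_n^k}\varphi\big),\qquad\varphi(F)=\Lambda(F-f)+\Lambda'(F-f')-2i\eta(F).$$
Here $f,f'$ are the curvatures of the two translations, and $x$ runs over the harmonic forms with integral periods. The first factor and each term converge by Lemma 2.3(b). By Lemma 2.3(a) the terms are bounded by $\exp(-c\operatorname{dist}(x-f,B^k)^2)$, whose sum is bounded uniformly in $f$. ∎

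By dominated convergence, (3.3) is defined on all test states. The same limit defines a *contraction* $\mathcal D_{\Sigma^*\sqcup\Sigma\sqcup Y}\to\mathcal D_Y$, which multiplies $\nu$ in (3.2) by a bounded Borel function. By Fubini's theorem, contractions may be carried out in any order.

### 3.3 Sewing

Let $\partial M=\Sigma^*\sqcup\Sigma\sqcup Y$ and $X=M_\Sigma$. Let $V\subset W^{k-1}(\Sigma)$ be the image of $Z^{k-1}(X,Y)$, and let $I\subset H^{k-1}(\Sigma;\mathbb T)$ be the image of $H^{k-1}(X,Y;\mathbb T)$. Then $V$ contains $B^{k-1}(\Sigma)$, and the quotient is the Lie algebra of $I$.

The stationary value of $Q(dA)$, over $A\in W^{k-1}(X,Y)$ with given pull-back to $\Sigma$, is an accretive form $\Lambda^X$ on $W^{k-1}(\Sigma)/V$. This space is an extension of $B^k(\Sigma)$ by the Lie algebra of $H^{k-1}(\Sigma;\mathbb T)/I$. So Section 2.3 gives a meaning to
$$J_n=\int_{W_n^{k-1}(\Sigma)/V_n}e^{-\pi\Lambda^X}.\tag{3.4}$$

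**Proposition 3.4.** *The limit $J(M,\Sigma)=\lim c_nJ_n$ exists and is non-zero. The contraction of $\Psi_M$ over $\Sigma$ equals $J(M,\Sigma)\,\Psi_X$.*

*Proof.* Integrating out the finite-dimensional subspace in (3.4) leaves a form on $B^k(\Sigma)$. By Lemma 3.1 it differs from $\Lambda_\Sigma+\Lambda_{\Sigma^*}$ by a negligible form. Lemma 2.3(b) gives the first claim.

Fix $a\in\mathcal A(Y)$. By the Mayer–Vietoris sequence for characteristic classes, $(b,b,a)$ extends to $M$ exactly when $(b,a)$ extends to $X$. Put $B_0=B^k(X,\Sigma\sqcup Y)$. Let $\mathcal G_n$ be the set of pairs $(h|_\Sigma,\operatorname{curv}h\bmod B_0)$, where $h\in\mathcal A(X)$, $h|_Y=a$ and $h|_\Sigma\in\mathcal A_n(\Sigma)$. The first projection is a covering of a union of components of $\mathcal A_n(\Sigma)$, and its fibres index the sum (3.1). With the lifted measure,
$$\int_{\mathcal A_n(\Sigma)}\Psi_M(b,b,a)\,db=\int_{\mathcal G_n}\exp\big(-\pi\operatorname{stat}_{F+B_0}Q\big).\tag{3.5}$$

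The fibres of the second projection are cosets of $I$. Let $B(n)\subset B^k(X,Y)$ be the subspace of forms whose pull-back lies in $W^k_n(\Sigma)$. The image of the second projection is a disjoint union of cosets of $B(n)/B_0$. There is exactly one of these in each coset of $B^k(X,Y)$ occurring in $\Psi_X(a)$, because an exact correction makes any closed pull-back harmonic. Moreover $d$ identifies $W_n^{k-1}(\Sigma)/V_n$ with $B(n)/B_0$.

Giving $I$ mass one, we find that (3.5) equals $J_n$ times the sum defining $\Psi_X(a)$, with stationary values taken over $B(n)$. The union of the $B(n)$ is dense in $B^k(X,Y)$. Lemma 2.3 and dominated convergence conclude the proof. ∎

Contracting in two steps gives
$$J(M,\Sigma\sqcup\Sigma')=J(M,\Sigma)\,J(M_\Sigma,\Sigma')\tag{3.6}$$
whenever the glued wave function is non-zero. This is the case for Riemannian metrics, where $\Psi(0)>0$. By Remark 2.2, (3.6) always holds.

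**Remark 3.5.** The unfolding (3.5) also applies when $\Sigma$ is part of the boundary and $\Psi_M$ is integrated against a character or against $U(\gamma)G_\Lambda$. The integral over $I$ vanishes unless the character is trivial on $I$. What remains is a lattice sum of Gaussians with a real linear phase, as in Lemma 3.3. In particular the pairing of $\Psi_M$ with $U(\gamma)G_\Lambda$ over all of $\partial M$ is holomorphic in families as in (F3). It is locally bounded in the parameter, uniformly in $\gamma$.

## 4 Locality of the partition function

### 4.1 The partition function

Let $X$ be closed and let $\delta$ be the transpose of $d$ with respect to $Q$. The operator $\Delta=d\delta+\delta d$ has scalar principal symbol $g^{-1}(\xi,\xi)$, which is a quotient of two numbers with positive real part.

Since $Q$ is accretive, the Lax–Milgram lemma gives the Hodge decomposition as in the Riemannian case. So the generalized kernel of $\Delta$ on $j$-forms is $H^j(X;\mathbb C)$. Every other eigenvalue $\mu$ is an eigenvalue of $\delta d$ on some form $A$ with $dA\ne0$. The identity $Q(d\bar A,dA)=\mu Q(\bar A,A)$ shows that $\mu\notin(-\infty,0]$. The ζ-determinants of the non-zero spectrum, with the principal branch of the logarithm, are therefore defined [See], and they are holomorphic in $g$.

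Put
$$\tau_j=\exp\Big(\tfrac12\log\det{}'(\delta d|_{\Omega^j})\Big),\qquad v_j=\Big(\int_{H^j(X;\mathbb R)}e^{-\pi Q}\Big)^{-1}.$$
In the Riemannian case $v_j$ is the $L^2$ volume of $H^j(X;\mathbb T)$. It equals $|\operatorname{Tor}H^{j+1}(X;\mathbb Z)|$ times the covolume of the integral lattice in $H^j(X;\mathbb R)$. The partition function is
$$\mathcal Z(X)=w(X)\,\Psi_X,\qquad w(X)=r^{(-1)^k\chi(X)/2}\prod_{j=0}^{k-1}\Big(\frac{v_j}{\tau_j}\Big)^{(-1)^{k-1-j}}.\tag{4.1}$$
This is the usual expression with its tower of ghosts [Sc, DMW], multiplied by a local factor involving the Euler characteristic $\chi(X)$.

A piece $M$ is *balanced* if the components of its boundary can be matched in pairs $\Sigma^*,\Sigma$. In the rest of this section $X$ and $X'$ are the closed manifolds obtained from two matchings of one balanced piece. They contain the same gluing hypersurface $\Sigma$. The metric is Riemannian, and norms are those defined by $Q$. We write $a_n\simeq b$ to mean
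$$a_n(X)/a_n(X')\longrightarrow b(X)/b(X').$$

For each $j$ let $V^j\subset W^j(\Sigma)$ be the image of $Z^j(X)$, and let $I^j\subset H^j(\Sigma;\mathbb T)$ be the image of $H^j(X;\mathbb T)$. Let $q$ be the quotient norm squared on $V^j$. Let $\Lambda_0(b)$ be the minimum of $\|dA\|^2$ over $A\in W^j(X)$ with pull-back $b$. Put
$$K_n^j=\int_{V^j_n}e^{-\pi q},\qquad J_n^{j+1}=\int_{W^j_n(\Sigma)/V^j_n}e^{-\pi\Lambda_0},\qquad J^0_n=1 .$$
Then $J_n^k$ is the integral (3.4).

### 4.2 Comparison with massive fields

**Lemma 4.1.** *For $0\le j\le k-1$ one has $K^j_nJ^{j+1}_n\simeq1/\tau_j$.*

*Proof.* For $\lambda>0$ consider the form $a_\lambda(A)=\|dA\|^2+\lambda\|A\|^2$ on $W^j(X)$. Let $P^Xb$ be the minimizer with pull-back $b\in W^j(\Sigma)$, and let $\Lambda^X_\lambda(b)$ be the minimum. Let $R^X$ and $R^0$ be the resolvents $(\delta d+\lambda)^{-1}$ defined by $a_\lambda$ on $W^j(X)$ and on $W^j(X,\Sigma)$. The second depends only on $M$. Orthogonal decomposition for $a_\lambda$ gives
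$$R^X=R^0+P^X(\Lambda^X_\lambda)^{-1}(P^X)^*,\qquad\partial_\lambda\Lambda_\lambda^X=(P^X)^*P^X ,\tag{4.2}$$
where $P^X$ is regarded as a map into $L^2$.

Let $u$ be the minimizer with pull-back $b$ on the collars on both sides of $\Sigma$, with no condition at their other ends. Put $e^Xb=\chi u$, using identical collars and cut-off functions for identical objects. In the interior $\delta u=0$ and $\Delta u=-\lambda u$. As in Lemma 3.1,
$$P^X=e^X+T^X,\qquad T^Xb=-R^0[\delta d,\chi]u,\qquad\Lambda^X_\lambda=a_\lambda(e^X\cdot)-a_\lambda(T^X\cdot),$$
and $T^X$ is negligible. The form $a_\lambda(e^X\cdot)$ is a sum of contributions of the single collars, so it is the same for $X$ and $X'$. Hence $\rho(\lambda)=\det(\Lambda^X_\lambda/\Lambda^{X'}_\lambda)$ is a Fredholm determinant. We determine it in three steps.

*Step 1: large $\lambda$.* We have $u=(-\Delta/\lambda)^Nu$ for every $N$. Together with interior elliptic estimates and interpolation, this bounds each derivative of $u$ on $\operatorname{supp}d\chi$ by $O(\lambda^{-\infty})\|u\|$. Also $\lambda\|u\|^2$ is at most $\Lambda^X_\lambda(b)$ and at most $\Lambda^{X'}_\lambda(b)$. So the trace norm of $\Lambda^X_\lambda-\Lambda^{X'}_\lambda$, relative to either form, is $O(\lambda^{-\infty})$. Hence $\log\rho(\lambda)\to0$ as $\lambda\to\infty$.

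*Step 2: finite $\lambda$.* Let $0\le\phi\le1$ be a smooth function on $M$ which vanishes near $\partial M$, and which is the same function of the normal coordinate on all collars. By interior regularity $\phi P^X$ is negligible. By (4.2),
$$\operatorname{tr}\phi(R^X-R^{X'})\phi=\operatorname{tr}\Big[(\Lambda^X_\lambda)^{-1}(P^X)^*\phi^2P^X-(\Lambda^{X'}_\lambda)^{-1}(P^{X'})^*\phi^2P^{X'}\Big].$$
Let $\phi\uparrow1$. The difference of the two inverses is of trace class. The difference of the two forms $P^*\phi^2P$ converges in trace norm, because $(e^X)^*\phi^2e^X$ cancels and every other term contains $T^X$ or $T^{X'}$. So the right side tends to $\partial_\lambda\log\rho$.

On the left, $R^X=\lambda^{-1}(1-\delta d(\Delta+\lambda)^{-1})$ is a pseudodifferential operator whose full symbol is determined locally by the metric. Near each point of $M$, including boundary points, $X$ and $X'$ are isometric. So the two kernels differ near the diagonal by a smooth function, and
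$$\partial_\lambda\log\rho=\int_M\operatorname{tr}\,(R^X-R^{X'})(x,x).$$

Let $\Pi^X$ be the projection onto closed forms, which also has a local symbol. For $N>m/2$ the operator $(R^X)^N-\lambda^{-N}\Pi^X$ is of trace class. Its trace is $\sum(\mu+\lambda)^{-N}$, summed over the non-zero eigenvalues $\mu$ of $\delta d$. Differentiating $N-1$ more times, we find that
$$\log\rho(\lambda)-\epsilon\log\lambda-\log\frac{\det'(\delta d^X+\lambda)}{\det'(\delta d^{X'}+\lambda)}\tag{4.3}$$
is a polynomial in $\lambda$. Here $\epsilon=\int_M\operatorname{tr}(\Pi^X-\Pi^{X'})(x,x)$, and $\det'$ omits the kernel of $\delta d$.

The heat trace of the non-zero spectrum of $\delta d$ is $\sum_{i\le j}(-1)^{j-i}(\operatorname{tr}e^{-t\Delta_i}-b_i)$, where the $b_i$ are the Betti numbers. The local heat coefficients of $X$ and $X'$ agree, so the two heat traces differ by a constant plus $O(t^\infty)$. The logarithm of the quotient in (4.3) is therefore a multiple of $\log\lambda$ plus $o(1)$ as $\lambda\to\infty$. By Step 1 the polynomial vanishes. Thus
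$$\lambda^{-\epsilon}\rho(\lambda)\longrightarrow\tau_j(X)^2/\tau_j(X')^2\qquad(\lambda\to0).\tag{4.4}$$

*Step 3: small $\lambda$.* Since $d$ has closed range, $R^0$ and $u$ are meromorphic in $\lambda$ near $0$. Hence so is $\Lambda^X_\lambda$. It is bounded as $\lambda\downarrow0$, so it is holomorphic, and
$$\Lambda^X_\lambda=\Lambda_0+\lambda\Lambda_1+O(\lambda^2).$$
Here $\ker\Lambda_0=V^j$ and $\Lambda_1|_{V^j}=q$. To see the last identity, note that the minimizer for $b\in V^j$ satisfies $\|dA\|^2\le\lambda q(b)$. It therefore lies within $O(\lambda^{1/2})$ of a closed extension of $b$.

The difference $\Lambda^X_\lambda-\Lambda^{X'}_\lambda$ is bounded in trace norm on a small circle around $0$, by the same interior estimates as before. By Cauchy's formula it is holomorphic in trace norm inside the circle. Its constant term vanishes on $B^j(\Sigma)$.

Let $S^X$ be $\lambda^{-1/2}$ on $V^j$ and $1$ on its orthogonal complement for the auxiliary metric. This operator preserves each $W_n^j(\Sigma)$. The forms $S^X\Lambda^X_\lambda S^X$ converge in norm to the positive definite form $q\oplus\Lambda_0$. On the sum of the exact and coexact forms, which has finite codimension, $S^X$ and $S^{X'}$ coincide. Hence the difference of the rescaled forms for $X$ and $X'$ converges in trace norm.

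So $\rho(\lambda)$ is a power of $\lambda$ times a function which tends to the relative determinant of the two forms $q\oplus\Lambda_0$. By Lemma 2.3(b) this determinant is the limit of $\big(K^j_nJ_n^{j+1}(X')/K^j_nJ_n^{j+1}(X)\big)^2$. Comparison with (4.4) proves the lemma. ∎

### 4.3 Zero modes and torsion

**Lemma 4.2.** *For $0\le j\le k-1$ one has $J^j_n/K^j_n\simeq v_j$.*

*Proof.* Let $\mathcal E_n$ be the space of closed $j$-forms on $X$ with pull-back in $W^j_n(\Sigma)$, modulo $B^j(X,\Sigma)$. It is a finite-dimensional Euclidean space, and it lies in two exact sequences:
$$0\to W_n^{j-1}(\Sigma)/V_n^{j-1}\xrightarrow{\ d\ }\mathcal E_n\to H^j(X;\mathbb R)\to0,\qquad 0\to H^j(X,\Sigma;\mathbb R)\to\mathcal E_n\to V^j_n\to0 .$$
The graded pieces of their common refinement are $B^j_n(\Sigma)$ and the Lie algebras of the three compact groups
$$H^{j-1}(\Sigma;\mathbb T)/I^{j-1},\qquad\ker\big(H^j(X;\mathbb T)\to I^j\big),\qquad I^j .$$
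By the long exact sequence of $(X,\Sigma)$ with coefficients in $\mathbb T$, the first two groups make up $H^j(X,\Sigma;\mathbb T)$. The last two make up $H^j(X;\mathbb T)$. So both sequences give $\mathcal E_n$ the same density.

Integrating $e^{-\pi\|\cdot\|^2}$ over $\mathcal E_n$ in the two ways gives
$$J^j_n\,\big(v_j^{-1}+o(1)\big)=K^j_n\int_{H^j(X,\Sigma;\mathbb R)}e^{-\pi\|\cdot\|^2}.$$
The last integral depends only on $M$. ∎

**Theorem 4.3.** *Let $M$ be a balanced piece with an allowable metric, and let $X=M_\Sigma$ be closed. Then $w(X)/J(M,\Sigma)$ does not depend on the matching.*

*Proof.* By Remark 2.2 we may assume that the metric is Riemannian. Lemmas 4.1 and 4.2 give $J^j_nJ^{j+1}_n\simeq v_j/\tau_j$. The alternating product over $0\le j\le k-1$ telescopes to $J^k_n$. Since $\chi(X)=\chi(X')$, we get $J_n^k\simeq w$. The constants $c_n$ are the same for $X$ and $X'$. ∎

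## 5 Quantization, duality and states

### 5.1 Normalization

Call a function of pieces *multiplicative* if it takes values in $\mathbb C^\times$ and turns disjoint unions into products.

**Lemma 5.1.** *(a) There is a multiplicative function $N$ with $N(X)=w(X)$ for closed $X$ and $N(M_\Sigma)=N(M)J(M,\Sigma)$.*

*(b) Let $\kappa$ be multiplicative, invariant under gluing, and equal to $1$ on closed manifolds. Then $\kappa(M)=\prod u(\Sigma)$, the product being over the components of $\partial M$, for a function $u$ with $u(\Sigma^*)=u(\Sigma)^{-1}$.*

*Proof.* Let $\Gamma$ be the Abelian group generated by the connected objects, with relations $\Sigma+\Sigma^*=0$. Taking the boundary is a homomorphism to $\Gamma$ from the free Abelian group on connected pieces. Every $M$ has a complement $M'$ such that $M\sqcup M'$ is balanced: reverse the orientation of $M$ and change the metric near the boundary. So the kernel of this homomorphism consists of the differences of balanced pieces.

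For balanced $M$ put $N(M)=w(X)/J(M,\Sigma)$. This is well defined by Theorem 4.3. It is multiplicative, and it satisfies the gluing rule by (3.6). Since $\mathbb C^\times$ is divisible, $N$ extends multiplicatively to all pieces. The gluing rule for general $M$ follows by adding a complement to both sides.

In (b), $\kappa$ is trivial on balanced pieces. It therefore descends to a subgroup of $\Gamma$, and then extends to $\Gamma$. ∎

Put $\mathcal Z_M=N(M)\Psi_M\in\mathcal D_{\partial M}$. By Proposition 3.4, the contraction of $\mathcal Z_M$ over $\Sigma$ is exactly $\mathcal Z_{M_\Sigma}$. A cobordism thus defines an operator $\mathcal Z_M:\mathcal D_{\Sigma_0}\to\mathcal D_{\Sigma_1}$, and these operators compose correctly. By Lemma 3.2,
$$\mathcal Z_M\psi=\int\big\langle U(\gamma_0)G_{\Lambda_0},\psi\big\rangle\;U(\gamma_1)G_{\Lambda_1}\;d\nu(\gamma_0,\gamma_1)\tag{5.1}$$
for a finite measure $\nu$.

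### 5.2 The state spaces

For a cobordism $C:\Sigma\to\Sigma'$ and $\phi\in\mathcal D_{\Sigma'^*}$ define a seminorm on $\mathcal D_\Sigma$ by
$$\|\psi\|_{C,\phi}=\sup_\gamma\big|\langle U(\gamma)\phi,\mathcal Z_C\psi\rangle\big| .$$
It is finite by Lemma 3.3. Let $E_\Sigma$ be the Hausdorff completion of $\mathcal D_\Sigma$ for these seminorms. This is modelled on the downstream completion of [KS].

**Proposition 5.2.** *The spaces $E_\Sigma$ are nuclear Fréchet spaces. The $\mathcal Z_M$ extend to nuclear operators satisfying (F1) and (F3).*

*Proof.* Let $C_l=\Sigma\times[0,\varepsilon_l]$, with $\varepsilon_l\downarrow0$, be collars on the positive side of $\Sigma$. Write (5.1) for the slab between $\varepsilon_{l+1}$ and $\varepsilon_l$. Call its measure $\nu_l$ and its incoming Gaussian $G_l$, and put $p_l=\|\cdot\|_{C_{l+1},G_l}$.

Every cobordism $C$ starting at $\Sigma$ contains some $C_l$. For this $l$ and every $\phi$, Lemma 3.3 gives
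$$\|\psi\|_{C,\phi}\le\text{const}\int\big|\langle U(\gamma_0)G_l,\mathcal Z_{C_{l+1}}\psi\rangle\big|\,d|\nu_l|\le\text{const}\cdot p_l(\psi).\tag{5.2}$$
So countably many seminorms define the topology. The first inequality is Pietsch's criterion for nuclearity [Pie].

We have $\|\mathcal Z_M\psi\|_{C,\phi}=\|\psi\|_{C\circ M,\phi}$. By (5.2), $\mathcal Z_M$ maps the unit ball of a single $p_l$ to a bounded set. Hence it extends to a nuclear operator.

Write $M=M'\circ C$ with $C$ a collar, and use (5.1) for $M'$. This exhibits $\mathcal Z_M$ as an integral of a bounded family of operators of rank one. Two consequences follow. The range of $\mathcal Z_M$ is represented by test states. If the two ends of $M$ agree, its trace is the contraction $\mathcal Z(M_\Sigma)$.

For $\Sigma\sqcup\Sigma'$ the seminorm $p_l$ restricts on $\mathcal D_\Sigma\otimes\mathcal D_{\Sigma'}$ to the injective tensor product of the seminorms of the factors. By nuclearity, $E_\Sigma\hat\otimes E_{\Sigma'}$ is a closed subspace of $E_{\Sigma\sqcup\Sigma'}$. The integrand of (3.2) is a bounded family of product vectors, and it is Borel against a separating family of functionals. Since the space is separable, this family is Bochner integrable in $E_\Sigma\hat\otimes E_{\Sigma'}$. So the subspace contains all test states and is the whole space. This proves (F1).

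In a family as in (F3), $N(M)=N(M\sqcup M')/N(M')$ is holomorphic, where $M'$ is a fixed complement. Split off collars at both ends of $M$ on which the metric is constant, and apply (5.1) to them. Remark 3.5 then shows that $\mathcal Z_M$ is locally bounded and has holomorphic matrix elements. This proves (F3). ∎

**Lemma 5.3.** *Let $C:\Sigma_0\to\Sigma_1$ be a cylinder and let $\psi\in\mathcal D_{\Sigma_0}$. If $\langle\phi,\mathcal Z_C\psi\rangle=0$ for all $\phi\in\mathcal D_{\Sigma_1^*}$, then $\psi$ annihilates $\mathcal D_{\Sigma_0^*}$.*

*Proof.* Take for $\phi$ the product of $G_\Lambda$, a character, and the indicator function of one component of $\mathcal A(\Sigma_1)$. Since $H^\bullet(C,\Sigma_0)=0$, the contraction of $\phi$ with $\Psi_C$ is a single Gaussian integral, by Remark 3.5. The result is supported on the corresponding component of $\mathcal A(\Sigma_0)$. There it is a non-zero multiple of
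$$\chi_0(a)\,e^{-\pi\Lambda'(f)+\ell(f)} .\tag{5.3}$$
Here $f\in B^k(\Sigma_0)$ is the curvature relative to a base point, and $\ell$ is complex linear. The character $\chi_0$ agrees with the given one on the torus. The number $\Lambda'(f)$ is the stationary value of $Q(F)+\Lambda(F|_{\Sigma_1})$ over exact $F$ with $F|_{\Sigma_0}=f$. By Lemma 3.1, $\Lambda'$ extends to an element of $\mathcal S(\Sigma_0^*)$.

Let $Kf$ be the pull-back to $\Sigma_1$ of the stationary field $F$. Multiplying $\phi$ by $e^{2\pi i\eta(\operatorname{curv})}$ adds $2\pi i\,\eta\circ K$ to $\ell$.

We claim that $K$ is injective on complex data. If $Kf=0$, then $F$ pulls back to zero on $\Sigma_1$, and $Q(F,d\alpha)=0$ for all $\alpha\in W^{k-1}(C,\Sigma_0)$. So the extension of $F$ by zero across $\Sigma_1$ is closed and coclosed, and it is annihilated by $\Delta$. For independent real covectors $\xi,\xi'$ the polynomial $t\mapsto g^{-1}(\xi+t\xi',\xi+t\xi')$ has one root in each open half plane, because $\sqrt{\det g}\,g^{-1}$ has positive definite real part. Calderón's uniqueness theorem therefore applies [Hö, Sect. 28.1]; its Carleman estimate also covers systems with scalar principal part. Hence $F=0$ and $f=0$.

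The functionals $\eta\circ K$ thus have dense complex span. The pairing of (5.3) with $\psi$ is entire in $\ell$. Indeed, the real part of $\ell$ can be absorbed in a real translation, and Lemma 3.3 then gives local bounds. So this pairing vanishes for all $\ell$. Summing over the components, $\psi$ annihilates every $U(\gamma)G_{\Lambda'}$.

Now let $\Lambda''\in\mathcal S(\Sigma_0^*)$ be arbitrary. As in Lemma 2.4, write $\Lambda''-\Lambda'=TL_0T$. By (2.1), for large $t$ the function $G_{\Lambda''+tT^2}$ is a superposition of characters times $G_{\Lambda'}$. So $\langle U(\gamma)G_{\Lambda''+tT^2},\psi\rangle$ vanishes for large $t$. It is holomorphic near $[0,\infty)$, so it vanishes at $t=0$. ∎

**Corollary 5.4.** *Condition (F2) holds.*

*Proof.* Let $\mathcal Z_Cu=0$ with $u\in E_{\Sigma_0}$. For a thin collar $C'\subset C$ the vector $\mathcal Z_{C'}u$ is represented by a test state. Apply Lemma 5.3 to the rest of $C$, prolonged by a collar. It shows that all the seminorms $p_l(u)$ with large $l$ vanish, so $u=0$.

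By (5.2) and the Hahn–Banach theorem, every continuous functional on $E_{\Sigma_1}$ is the pairing with some $\phi\in\mathcal D_{\Sigma_1^*}$. If it vanishes on the range of $\mathcal Z_C$, then it is zero, by Lemma 5.3 for the reversed cylinder. ∎

### 5.3 Abelian duality

Following [FMS], we implement duality by the Fourier transform on $\mathcal A(\Sigma)$:
$$(\mathcal F\psi)(\tilde a)=\lim_{n\to\infty}\Big(\int_{B^k_n}e^{-\pi\Lambda_\Sigma}\Big)^{-1}\int_{\mathcal A_n(\Sigma)}\psi(a)\,e^{-2\pi i(a\cdot\tilde a)[\Sigma]}\,da .$$
The limit exists by the proof of Lemma 3.3. The same formulas show that, up to a phase,
$$\mathcal FU(\gamma)=U(\zeta\gamma)\mathcal F,\qquad\zeta(a,\tilde a)=\big(\tilde a,(-1)^{k(m-k)+1}a\big).$$
The map $\zeta$ is the duality of [BBSS1, BCD].

**Lemma 5.5.** *$\mathcal F$ is a bijection $\mathcal D_\Sigma\to\tilde{\mathcal D}_\Sigma$. There are non-zero constants $s(\Sigma)$ and $p(M)$ such that*
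$$\langle\mathcal F\psi',\mathcal F\psi\rangle=s(\Sigma)\langle\psi',\psi\rangle,\qquad\mathcal F\Psi_M=p(M)\tilde\Psi_M .$$

*Proof.* The pairing $\int F\wedge\tilde F$ identifies the square integrable $(m-k)$-forms on $M$ with the dual of the square integrable $k$-forms. Under this identification $\tilde Q=Q^{-1}$. The space dual to $B^k(M)/B^k(M,Y)$ is $Z^{m-k}(M)/Z^{m-k}(M,Y)$, and the forms induced on the two spaces are mutually inverse. Take $M$ to be a collar and use Lemma 3.1. It follows that the inverse of an element of $\mathcal S(\Sigma)$ agrees on $B^{m-k}(\Sigma)$ with an element of $\tilde{\mathcal S}(\Sigma)$, up to finite rank.

The function $G_\Lambda$ is invariant under $H^{k-1}(\Sigma;\mathbb T)$. So $\mathcal FG_\Lambda(\tilde a)$ vanishes unless $\operatorname{char}\tilde a=0$. In that case, by Lemma 2.3(c), it is a multiple of $\sum e^{-\pi\Lambda^{-1}(\tilde A)}$. The sum runs over the potentials of $\tilde a$, taken modulo exact forms. This is a theta function. Lemma 3.2 and the relation with $\zeta$ now give $\mathcal F\mathcal D_\Sigma\subset\tilde{\mathcal D}_\Sigma$.

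On the Lie group $\mathcal A_n(\Sigma)$ the Parseval and inversion formulas hold, up to a constant depending on $n$. The transform on $\mathcal A_n(\Sigma)$ of $U(\gamma)G_\Lambda$ has the shape just found, with $\Lambda^{-1}$ replaced by the inverse of $\Lambda|_{Z^k_n}$. These inverses are uniformly accretive and converge strongly to $\Lambda^{-1}$. For two elements of $\mathcal S(\Sigma)$, the difference of the inverses converges in trace norm. Nothing else was used in Lemmas 2.3(b) and 3.3.

So both formulas pass to the limit, after division by the Gaussian integrals of the reference forms. This gives the identity for the pairing. It also shows that $\tilde{\mathcal F}\mathcal F$ is a non-zero multiple of the identity or of the reflection $a\mapsto-a$.

We compute $\mathcal F\Psi_M(\tilde a)$ by Remark 3.5. The integral over $I$ vanishes unless $\operatorname{char}\tilde a$ annihilates the image of $H^{k-1}(M;\mathbb T)$. By Lefschetz duality this means that $\tilde a$ has an extension $\tilde h$ to $M$. In that case the character equals $e^{-2\pi i\int F\wedge\operatorname{curv}\tilde h}$.

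We obtain a constant times the left side of Lemma 2.3(c), with $\Gamma=Z^k_{\mathbb Z}(M)$ and $\xi=\operatorname{curv}\tilde h$. By Lefschetz duality again, $\Gamma^\perp=Z^{m-k}_{\mathbb Z}(M,Y)$. The right side of Lemma 2.3(c) is thus a constant times $\tilde\Psi_M(\tilde a)$. ∎

**Proposition 5.6.** *After multiplication by a constant for each connected object, $\mathcal F$ extends to isomorphisms $E_\Sigma\to\tilde E_\Sigma$ with $\mathcal F\mathcal Z_M=\tilde{\mathcal Z}_M\mathcal F$.*

*Proof.* Rescale $\mathcal F$ on one member of each pair $\Sigma,\Sigma^*$ so that $s=1$. Then $\mathcal F$ commutes with contractions. The function $\kappa=Np/\tilde N$ is multiplicative. It is invariant under gluing: this follows by contraction when the glued wave function is non-zero, and in general from Remark 2.2.

We show that $\kappa(X)=1$ for closed $X$. This is the identity of partition functions found in [Wi1, DMW]. By Remark 2.2 we may take $X$ Riemannian.

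Let $\omega_j$ be the covolume of the integral lattice in $H^j(X;\mathbb R)$, so that $p(X)=1/\omega_k$. Poincaré duality gives
$$\tilde\omega_{m-j}=1/\omega_j,\qquad\tau_{m-1-j}=\tau_j,\qquad|\operatorname{Tor}H^{m-j}|=|\operatorname{Tor}H^{j+1}| .$$
Hence $\tilde v_{m-1-j}=v_j/(\omega_j\omega_{j+1})$. Insert this in (4.1), and note that $\chi(X)=0$ for odd $m$. With $\tau_m=1$ we get
$$\kappa(X)=r^{(-1)^k\chi(X)}\prod_{j=0}^m\Big(\frac{v_j}{\tau_j}\Big)^{(-1)^{k-1-j}}.$$
For $r=1$ the product equals $1$. This is the Cheeger–Müller theorem for trivial coefficients, in the form which includes the torsion subgroups [Ch, Mü]. In general $v_j$ is proportional to $r^{b_j}$, so the product equals $r^{-(-1)^k\chi(X)}$. Thus $\kappa(X)=1$.

By Lemma 5.1(b), a further rescaling, which keeps $s=1$, makes $\kappa=1$ on all pieces. Then $\mathcal F$ intertwines the operators on test states. It maps the family of seminorms $\|\cdot\|_{C,\phi}$ onto the corresponding family of the dual theory, so it extends to the completions. ∎

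### 5.4 Unitarity and the main result

If $\Sigma$ is time-symmetric, complex conjugation maps $\mathcal D_\Sigma$ onto $\mathcal D_{\Sigma^*}$. We choose $\Lambda_{\Sigma^*}=\bar\Lambda_\Sigma$. Then $c_n>0$, and
$$\langle\bar\psi,\psi\rangle=\lim c_n\int|\psi|^2\ge0 .$$
Let $\mathscr H_\Sigma$ be the Hausdorff completion of $\mathcal D_\Sigma$ for this scalar product. The $U(\gamma)$ act unitarily on it. By the Cauchy–Schwarz inequality and (5.1), it maps continuously to $E_\Sigma$.

**Theorem 5.7.** *Let $m\ge2$, $1\le k\le m-1$ and $r>0$. The spaces $E_\Sigma$ and the operators $\mathcal Z_M$ form a unitary field theory on the category of $m$-dimensional cobordisms with allowable complex metrics, in the sense of Definition 2.1. Its value on a closed manifold is the partition function (4.1). The Fourier transform is an isomorphism from the theory of degree $k$ and coupling $r$ onto the theory of degree $m-k$ and coupling $1/r$, and it implements the duality $\zeta$.*

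*Proof.* By Propositions 5.2 and 5.6 and Corollary 5.4, only unitarity is left. By (5.1), $\mathcal Z_M$ is an integral of a bounded family of rank one operators between the Hilbert spaces. So it is of trace class.

The kernel $\Psi_{M^\dagger}$ is the adjoint of $\Psi_M$. Hence $\mathcal Z_{M^\dagger}=\kappa(M)\mathcal Z_M^*$, where $\kappa(M)=N(M^\dagger)/\overline{N(M)}$. Both $J$ and $w$ are conjugated when the metric is conjugated. So $\kappa$ satisfies the hypotheses of Lemma 5.1(b) on pieces with time-symmetric boundary, and the proof of that lemma applies to these pieces.

We claim that $\kappa>0$. Let $X$ be the double obtained by gluing $M$ to $M^\dagger$ along the whole boundary $\Sigma$. Then
$$\kappa(M)\,|N(M)|^2\,J(M\sqcup M^\dagger,\Sigma)=w(X).$$
The form $\Lambda^X$ in (3.4) is real and positive, by the reflection symmetry of $X$. So $J>0$. The number $w(X)$ is real and non-zero. The retraction of Section 2.1 preserves the symmetry and joins the metric to a Riemannian one, where $w>0$. So $w(X)>0$, and the claim follows.

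We may therefore take $u>0$ in Lemma 5.1(b). Multiplying the scalar product of $\mathscr H_\Sigma$ by $u(\Sigma)$ gives $\mathcal Z_{M^\dagger}=\mathcal Z_M^*$. ∎

### 5.5 An example: product collars and Hadamard states

Let $\Sigma$ carry the germ $dt^2+h$ with $h$ Riemannian. This object is time-symmetric. We use $h$ as auxiliary metric and take $\Lambda_\Sigma(f)=r^2\langle f,\Delta^{-1/2}f\rangle$ on exact forms.

The Hodge decomposition splits $\mathcal A(\Sigma)$ into $H^k(\Sigma;\mathbb Z)$, the torus $\mathbb T_\Sigma$ of harmonic potentials, and $B^k(\Sigma)$. Accordingly
$$\mathscr H_\Sigma=\ell^2\big(H^k(\Sigma;\mathbb Z)\big)\otimes L^2(\mathbb T_\Sigma)\otimes\mathscr F ,$$
where $\mathscr F$ is the Fock space of the transverse modes. This is the Hilbert space of [FMS].

On the cylinder $[0,T]\times\Sigma$ the action decouples in the same way. Up to a constant, $\Psi$ is the product of three factors: a diagonal factor for the magnetic flux, the heat kernel of $\mathbb T_\Sigma$, and a Mehler kernel for each mode. Therefore $\mathcal Z_{[0,T]\times\Sigma}$ is a non-zero multiple of $e^{-T\mathsf H}$, where
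$$\mathsf H=\pi r^2\|F_{\rm harm}\|_h^2+\pi r^{-2}\|\tilde F_{\rm harm}\|_h^2+d\Gamma(\Delta^{1/2}).$$
Here $F_{\rm harm}$ and $\tilde F_{\rm harm}$ are the magnetic and electric fluxes, which have integral periods. The operator $\mathsf H$ is the normal ordered Hamiltonian on the ultra-static spacetime $(\mathbb R\times\Sigma,-dt^2+h)$. Up to the normalization of the field, the Fock vacuum is the ground state of the dynamical sector in [BCD, Sect. 4.2]. It is shown there that this state satisfies the microlocal spectrum condition.

**Corollary 5.8.** *Let $M:\Sigma_0\to\Sigma$ be a cobordism with any topology and any allowable metric, and let $u\in E_{\Sigma_0}$. If $\mathcal Z_Mu\in\mathscr H_\Sigma$ is non-zero, it defines a Hadamard state of the curvature on $(\mathbb R\times\Sigma,-dt^2+h)$. This applies in particular to the no-boundary states, for which $\Sigma_0=\emptyset$.*

*Proof.* The cobordism ends with a product collar. So $\psi=\mathcal Z_Mu$ lies in the range of $e^{-\varepsilon\mathsf H}$ for some $\varepsilon>0$, and hence in the domain of every power of $\mathsf H$. Applying the annihilation part or the harmonic part of the curvature to $\psi$, once or twice, therefore gives smooth vector-valued functions of the spacetime points. So the two-point function of $\psi$ differs from that of the Fock vacuum by a smooth kernel. ∎

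## References

[AH] S. Albeverio, R. Høegh-Krohn, *Mathematical Theory of Feynman Path Integrals*, Lecture Notes in Math. 523, Springer (1976).

[BB] C. Bär, C. Becker, *Differential Characters*, Lecture Notes in Math. 2112, Springer (2014).

[BBSS1] C. Becker, M. Benini, A. Schenkel, R. J. Szabo, Abelian duality on globally hyperbolic spacetimes, Commun. Math. Phys. 349 (2017).

[BBSS2] C. Becker, M. Benini, A. Schenkel, R. J. Szabo, Cheeger–Simons differential characters with compact support and Pontryagin duality, Comm. Anal. Geom. 27 (2019).

[BCD] M. Benini, M. Capoferri, C. Dappiaggi, Hadamard states for quantum Abelian duality, Ann. Henri Poincaré 18 (2017), arXiv:1611.10282.

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, Mayer–Vietoris type formula for determinants of elliptic differential operators, J. Funct. Anal. 107 (1992).

[BL] J. Brüning, M. Lesch, Hilbert complexes, J. Funct. Anal. 108 (1992).

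[Ch] J. Cheeger, Analytic torsion and the heat equation, Ann. of Math. 109 (1979).

[DMW] W. Donnelly, B. Michel, A. C. Wall, Electromagnetic duality and entanglement anomalies, Phys. Rev. D 96 (2017).

[DO] H. G. Díaz-Marín, R. Oeckl, Quantum Abelian Yang–Mills theory on Riemannian manifolds with boundary, SIGMA 14 (2018).

[FMS] D. S. Freed, G. W. Moore, G. Segal, The uncertainty of fluxes, Commun. Math. Phys. 271 (2007); Heisenberg groups and noncommutative fluxes, Ann. Phys. 322 (2007).

[Fo] R. Forman, Functional determinants and geometry, Invent. Math. 88 (1987).

[GKR] C. Guillarmou, A. Kupiainen, R. Rhodes, Compactified imaginary Liouville theory, arXiv:2310.18226.

[GKRV] C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, Segal's axioms and bootstrap for Liouville theory, arXiv:2112.14859.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer (1985).

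[Ka] S. Kandel, Functorial quantum field theory in the Riemannian setting, arXiv:1502.07219.

[KS] M. Kontsevich, G. Segal, Wick rotation and the positivity of energy in quantum field theory, Q. J. Math. 72 (2021).

[LS] J. Louko, R. D. Sorkin, Complex actions in two-dimensional topology change, Class. Quantum Grav. 14 (1997).

[Mü] W. Müller, Analytic torsion and R-torsion of Riemannian manifolds, Adv. Math. 28 (1978).

[Pa] L. Paquet, Problèmes mixtes pour le système de Maxwell, Ann. Fac. Sci. Toulouse 4 (1982).

[Pi] D. Pickrell, $P(\phi)_2$ quantum field theories and Segal's axioms, Commun. Math. Phys. 280 (2008).

[Pie] A. Pietsch, *Nuclear Locally Convex Spaces*, Springer (1972).

[Sc] A. S. Schwarz, The partition function of a degenerate functional, Commun. Math. Phys. 67 (1979).

[Se] G. Segal, The definition of conformal field theory, in *Topology, Geometry and Quantum Field Theory*, Cambridge Univ. Press (2004).

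[See] R. T. Seeley, Complex powers of an elliptic operator, Proc. Sympos. Pure Math. 10 (1967).

[We] R. Wedeen, Volume-dependent field theories, preprint (2024).

[Wi1] E. Witten, On S-duality in Abelian gauge theory, Selecta Math. 1 (1995).

[Wi2] E. Witten, A note on complex spacetime metrics, arXiv:2111.06514.
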